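\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Ladder symmetries and vanishing tidal Love numbers: \\
Existence and necessity for gravitational and analog black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The static Love numbers of a Schwarzschild black hole vanish at every multipole, and those of the canonical acoustic black hole at half of them. Both facts follow from ladder operators. We determine when such operators exist, and when vanishing Love numbers require them, for a scalar field on any analytic, non-extremal, static and spherically symmetric black hole that is asymptotically flat in four dimensions. A ladder of step $h$, of any differential order, exists if and only if $2\ell+1$ times the product of the source and response amplitudes has period $h$ in $\ell$. If the metric expands in powers of $r^{-p}$, at most a fraction $2/p$ of the Love numbers vanish, and reaching this bound forces a ladder. If they vanish on a set of density one, the static wave equation is exactly that of Schwarzschild. The acoustic black hole saturates the bound, and the bound is the exact threshold: backgrounds without any ladder come arbitrarily close to it. We also find every pattern of zeros that a ladder can produce, and obtain new families of ladder-symmetric black holes with Love numbers in closed form.
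\end{abstract}

\maketitle

\section{Introduction}
\noindent
A compact object placed in a static external field develops multipole moments, whose size is measured by its tidal Love numbers (TLNs)~\cite{Binnington,Damour,Review}. For black holes in four-dimensional general relativity the linear TLNs are zero at every multipole~$\ell$. In higher dimensions they are zero along an arithmetic progression~\cite{Kol,HuiStatic}.

These zeros have been traced to hidden symmetries of the perturbation equations. Examples are an SL$(2,\mathbb R)$ algebra~\cite{Charalambous,BenAchour} and ladder operators, which connect solutions with different~$\ell$ and derive from conformal Killing vectors or tensors~\cite{HuiLadder,Berens,Katagiri,Cold}. The zeros can also be obtained from monodromy in the complex radial plane~\cite{Bucciotti}.

Acoustic black holes (ABHs)~\cite{Unruh,Visser} display a richer pattern. The TLNs of the canonical ABH vanish for $\ell\equiv0,3\pmod 4$, and its static equation has a ladder of step four~\cite{DKKT1} (see Ref.~\cite{Meert} for another analog model). De Luca, Khek, Khoury and Trodden~\cite{DKKT2} derived this ladder from a closed conformal Killing vector (CKV), from M\"obius transformations and from Darboux transformations. Their constructions can be set up on any spherically symmetric metric, but they do not tell us which metrics have a ladder, nor whether vanishing TLNs require one.

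Partial answers are known. Sharma, Ghosh and Sarkar~\cite{SGS} found all metrics with first-order, unit-step operators of the Schwarzschild form. Ghosh {\it et al.}~\cite{Ghosh} gave a test for the first-order factorization of a given equation. Sharma, Roy and Sarkar~\cite{SRS} argued that a ladder is necessary for the vanishing of all TLNs, working to linear order in power-law deformations of a ladder-symmetric background. That argument does not reach finite deformations, or patterns such as the acoustic one in which only some TLNs vanish.

In this work we answer both questions for analytic backgrounds, with no small parameter and no restriction on the order of the operators. We treat $\ell$ as a complex spectral parameter, as is done in inverse scattering at fixed energy~\cite{Daude,Borthwick}. In Sec.~\ref{sec:response} we encode the tidal response in one meromorphic function~$\Theta$. In Sec.~\ref{sec:ladder} we prove that a ladder exists exactly when $\Theta$ is periodic. In Sec.~\ref{sec:density}, which contains our main result, we bound the density of vanishing TLNs and prove that maximal density forces a ladder. In Sec.~\ref{sec:new} we build black holes with prescribed~$\Theta$, which gives new ladders and shows that the density condition cannot be relaxed. We conclude in Sec.~\ref{sec:concl}. Appendices~\ref{app:est} and~\ref{app:GL} contain the asymptotic estimates and the reconstruction of the metric. We set $G=c=1$, write $W[u,v]=uv'-u'v$ for the Wronskian, and use $C$ for constants that may change from line to line.

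\section{Static response of spherically symmetric black holes}
\label{sec:response}
\noindent
In this Section we specify the backgrounds and introduce the function on which the rest of the paper is based. With a suitable radial coordinate, any static and spherically symmetric metric reads
\be
\dd s^2=-\frac{\Delta(r)}{\Sigma(r)}\dd t^2+\frac{\Sigma(r)}{\Delta(r)}\dd r^2+\Sigma(r)\,\dd\Omega_2\,.
\ee
The function $\Sigma\simeq r^2$ drops out of the radial equation for a static massless scalar,
\be
\label{radial}
\partial_r\big(\Delta\,\partial_rR_\ell\big)=\ell(\ell+1)R_\ell\,.
\ee
For a positive integer $p$, we say that the background is of {\it class}~$p$ if two conditions hold:
\begin{itemize}
\item $\Delta$ is real analytic for $r\geq r_+$, has a simple zero at $r_+$, and is positive for $r>r_+$;
\item at large $r$, $\Delta/r^2$ is a convergent power series in $r^{-p}$ with leading term $1$.
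\end{itemize}
Class~1 contains all the others. We call two backgrounds {\it equivalent} if they are related by $r\to\lambda r+{\rm const}$, $\Delta\to\lambda^2\Delta$, with $\lambda>0$ and arbitrary~$\Sigma$.

Let $\kappa=\ell+1/2$. For generic complex $\kappa$, the regular solution normalized by $R_\ell(r_+)=1$ behaves at infinity as
\be
R_\ell=\mathcal A(\kappa)\,r^\ell(1+\dots)+\mathcal B(\kappa)\,r^{-\ell-1}(1+\dots)\,,
\ee
where the dots are series in $r^{-p}$. The TLNs are $k_\ell=\mathcal B/\mathcal A$, defined at integer $\ell$ by analytic continuation~\cite{Kol,LeTiec}. A pole signals logarithmic running and counts as a nonzero TLN. We will also need the product of the two amplitudes, in the combinations
\be
\label{Theta}
\Theta(\kappa)=-\frac{4\pi\kappa\,\mathcal A(\kappa)\mathcal B(\kappa)}{\partial_r\Delta(r_+)}\,,\qquad
\Xi(\kappa)=\Theta(\kappa)\sin\frac{2\pi\kappa}{p}\,.
\ee

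\subsection{Love numbers as scattering data}
\noindent
Define $x=\int_{r_+}^r\dd r/\sqrt\Delta$, $\sigma=\sqrt\Delta$ and $\psi=\sqrt\sigma R_\ell$. With primes denoting $x$ derivatives, Eq.~\eqref{radial} becomes
\be
\label{schr}
\psi''=(V+\kappa^2)\psi\,,\qquad V=\frac{(\sqrt\sigma)''}{\sqrt\sigma}-\frac14\,.
\ee
The function $r(x)$ solves $r''=\partial_r\Delta/2$ with $r'(0)=0$, so it is even and analytic at $x=0$. At infinity it is $r_0e^x$ times a power series in $e^{-px}$ with leading term $1$, for some $r_0>0$. Since $\sigma=r'$, the potential is analytic for $x>0$, and
\be
\label{Vprop}
V+\frac1{4x^2}\ \ \text{is even and analytic at }x=0\,,\qquad
V=\sum_{j\geq1}v_je^{-jpx}\ \ \text{at large }\Re x\,.
\ee

Let $\phi_\kappa\simeq\sqrt x$ be the solution regular at the horizon, which is entire and even in~$\kappa$. Let $f_\kappa=e^{-\kappa x}(1+\dots)$ be the series solution at infinity, which has at most simple poles at $\kappa=-p/2,-p,\dots$. In terms of the Jost function $F(\kappa)=W[f_\kappa,\phi_\kappa]$ we have
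\be
\label{jost}
\phi_\kappa=\frac{F(\kappa)f_{-\kappa}-F(-\kappa)f_\kappa}{2\kappa}\,,\qquad
k_\ell=-r_0^{2\kappa}\frac{F(-\kappa)}{F(\kappa)}\,,\qquad
\Theta=\frac{\pi F(\kappa)F(-\kappa)}{2\kappa}\,.
\ee
Thus $\Theta$ is odd, and it is the same for equivalent backgrounds. The solution $\chi_\kappa=f_\kappa/F(\kappa)$ obeys $W[\chi_\kappa,\phi_\kappa]=1$, and the first relation in Eq.~\eqref{jost} becomes
\be
\label{jump}
\chi_{-\kappa}-\chi_\kappa=\frac{\pi}{\Theta(\kappa)}\,\phi_\kappa\,.
\ee

The zeros of $F$ with $\Re\kappa\geq0$ all lie in $[0,1/2)$. Indeed, a zero with $\Re\kappa>0$ gives a regular, decaying solution, for which $(\kappa^2-\frac14)\int\sigma|R_\ell|^2\dd x=-\int\sigma|R_\ell'|^2\dd x<0$. A zero at imaginary $\kappa\neq0$ would give $F(-\kappa)=\overline{F(\kappa)}=0$, and so $\phi_\kappa\equiv0$. Hence, for $\ell\geq0$,
\be
k_\ell=0\quad\Longleftrightarrow\quad\Theta(\ell+1/2)=0\,.
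\ee
The monopole TLN always vanishes. To see this, note that $\sigma=r'$ has no constant term at infinity. Then $V=O(e^{-2x})$, and both $\sqrt{\sigma/r_0}$ and $f_{-1/2}$ equal $e^{x/2}[1+O(e^{-2x})]$. They solve the same equation and therefore coincide. As $\sqrt\sigma\propto\phi_{1/2}$, we get $F(-1/2)=0$.

We can now list the basic properties of the response:
\begin{itemize}
\item[(P1)] $\Xi$ is entire, even, real on the real axis, and of exponential type, $|\Xi|\leq Ce^{C|\kappa|}$.
\item[(P2)] For some $c,\epsilon>0$, $\Xi=\cos(2\pi\kappa/p)\,[1+O(e^{-c|\kappa|})]$ as $\kappa\to\infty$ in the cone $|\Re\kappa|\leq\epsilon|\Im\kappa|$. Equivalently, $\Theta\to\mp\ii$ exponentially fast in the upper and lower halves of the cone.
\item[(P3)] $\Xi(\ii q)>0$ for real $q\neq0$, and $\Theta(1/2)=0$.
\end{itemize}
The last one follows from what we have just shown. The first two are proved in Appendix~\ref{app:est}, where (P2) is seen to express the analyticity of the horizon. We also prove there that, for fixed $x>0$ and $h\geq0$,
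\be
\label{bounds}
|\phi_\kappa|+\Big|\frac{\phi'_\kappa}{\kappa}\Big|\leq\frac{Ce^{x\Re\kappa}}{|\kappa|^{1/2}}\,,\qquad
|\chi_\kappa|+\Big|\frac{\chi'_\kappa}{\kappa}\Big|\leq\frac{Ce^{-x\Re\kappa}}{|\kappa|^{1/2}}
\qquad(\Re\kappa\geq-h,\ |\kappa|\text{ large})\,,
\ee
and that
\be
\label{asym}
F(\kappa)=\sqrt{\frac{2\kappa}{\pi}}\,\big[1+O(\kappa^{-1})\big]\quad(\Re\kappa\geq0)\,,\qquad
\phi_\kappa\simeq\frac{e^{\kappa x}}{\sqrt{2\pi\kappa}}\quad(\kappa\to\infty\text{ on rays with }\Re\kappa>0)\,.
\ee

\subsection{Uniqueness of the background}
\label{sec:unique}
\noindent
{\it Two backgrounds with the same $\Theta$ are equivalent, provided that $\Xi$ has no zero in $[0,1/2)$.} We adapt Bennewitz's proof of the Borg-Marchenko theorem~\cite{Bennewitz}. Mark the second background with a tilde. By Eq.~\eqref{jump}, the function $\phi_\kappa\tilde\chi_\kappa-\tilde\phi_\kappa\chi_\kappa$ is even in~$\kappa$. For $\Re\kappa\geq0$ it has no poles, and it is $O(1/\kappa)$ by Eq.~\eqref{bounds}. By Liouville's theorem it vanishes, so $\chi_\kappa/\phi_\kappa=\tilde\chi_\kappa/\tilde\phi_\kappa$. Differentiating in $x$ gives $\phi_\kappa^2=\tilde\phi_\kappa^2$. At $\kappa=1/2$ this says $\sigma\propto\tilde\sigma$, which is the claim.

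\subsection{Schwarzschild and analog black holes}
\noindent
Our reference examples form the family
\be
\label{Deltap}
\Delta_p=r^2\left(1-\frac{r_+^p}{r^p}\right),\qquad
R_\ell=\left(\frac r{r_+}\right)^{\ell}{}_2F_1\!\left(1-\frac{\ell+1}p,-\frac\ell p,1;1-\frac{r_+^p}{r^p}\right).
\ee
Schwarzschild is $p=1$, which is equivalent to $p=2$, and the canonical ABH is $p=4$. The hypergeometric connection formula and the reflection formula for $\Gamma$ give
\be
\label{Xip}
\Xi_p=-2\sin\frac{\pi\ell}p\,\sin\frac{\pi(\ell+1)}p=\cos\frac{2\pi\kappa}p-\cos\frac\pi p\,.
\ee
The TLNs vanish exactly for $\ell\equiv0,-1\pmod p$. For Schwarzschild, $\Theta=\cot\pi\kappa$. Since $\Xi_p$ has no zero in $[0,1/2)$, each of these backgrounds is determined by its response.

\section{Ladder symmetry from periodicity of the response}
\label{sec:ladder}
\noindent
In this Section we find the condition for a ladder to exist. The solutions of any two second-order equations are related by some first-order operator, so the notion is meaningful only if the dependence on $\ell$ is restricted. By a {\it ladder of step}~$h$, with $h$ a positive integer, we mean a differential operator of any fixed order that maps solutions at level $\ell$ to solutions at level $\ell+h$ without annihilating all of them. Its coefficients must be smooth for $r>r_+$ and polynomial in~$\ell$, of bounded degree. The operators of Refs.~\cite{HuiLadder,DKKT1,DKKT2,SGS} have this form once $r$-independent denominators are cleared.

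Using Eq.~\eqref{schr} to eliminate higher derivatives, we can write $\mathcal D=a\,\partial_x+b$, with $a$ and $b$ polynomial in~$\kappa$. The ladder property then reads
\be
\label{ladder}
a''+2b'=h(2\kappa+h)\,a\,,\qquad b''+2a'(V+\kappa^2)+aV'=h(2\kappa+h)\,b\,.
\ee
These are polynomial identities. If they hold along a single infinite tower of multipoles, they hold for all complex~$\kappa$. We will show that
\be
\label{criterion}
\textit{a ladder of step $h$ exists}\quad\Longleftrightarrow\quad\Theta(\kappa+h)=\Theta(\kappa)\,.
\ee
The underlying idea, that operators which shift exponents preserve monodromy, is that of Schlesinger transformations~\cite{Jimbo}. Here the equation need not have rational coefficients, and the dependence on $\kappa$ supplies the constraint instead.

\subsection{From periodicity to the ladder}
\noindent
Consider the operator that sends $\phi_\kappa\to\phi_{\kappa+h}$ and $\chi_\kappa\to\chi_{\kappa+h}$. Its coefficients are
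\be
\label{ab}
a=\chi_\kappa\phi_{\kappa+h}-\phi_\kappa\chi_{\kappa+h}\,,\qquad
b=\phi'_\kappa\chi_{\kappa+h}-\chi'_\kappa\phi_{\kappa+h}\,.
\ee
By Eq.~\eqref{bounds}, they are bounded at large $|\kappa|$ in the half-plane $\Re\kappa\geq-h/2$. If $\Theta$ has period $h$, Eq.~\eqref{jump} shows that $a$ and $b$ are unchanged by the replacement $(\chi_\kappa,\chi_{\kappa+h})\to(\chi_{-\kappa},\chi_{-\kappa-h})$. They are then bounded at large $|\kappa|$ for $\Re\kappa\leq-h/2$ as well.

Being meromorphic, $a$ and $b$ are therefore rational in~$\kappa$. Their poles come from those of $f$ and $1/F$, so they have a common denominator independent of~$x$. Clearing it gives a ladder. The operator~\eqref{ab} is finite and invertible for all $\ell\geq0$, and its inverse is the lowering operator.

\subsection{From the ladder to periodicity}
\noindent
Now let $\mathcal D$ be a ladder. Like any linear map between the two solution spaces, it can be written as $\mathcal D\psi=\sum_iW[u_i,\psi]\,\tilde u_i$, with $u_i$ at level $\kappa$ and $\tilde u_i$ at level $\kappa+h$. Hence $a=\sum_iu_i\tilde u_i$ and $b=-\sum_iu_i'\tilde u_i$. By Lagrange interpolation, $a$ and $b$ at any $\kappa$ are linear combinations of their values at finitely many fixed, generic nodes. They can thus be continued in $x$ wherever the solutions can, and they remain polynomial in~$\kappa$.

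We first look at infinity. For generic $\kappa$, $a$ is a combination of the four products $f_{\pm\kappa}f_{\pm(\kappa+h)}$. These are eigenfunctions of the shift $x\to x+2\pi\ii/p$, with eigenvalues $e^{\pm2\pi\ii h/p}$ and $e^{\pm2\pi\ii(2\kappa+h)/p}$. By interpolation, only a fixed finite set of eigenvalues can occur in~$a$. The two products with $\kappa$-dependent eigenvalues are therefore absent for all but countably many~$\kappa$. This means that
\be
\label{gammapm}
\mathcal D\chi_{\pm\kappa}=\gamma_\pm\,\chi_{\pm(\kappa+h)}\,.
\ee

Next we look at the horizon. By Eq.~\eqref{Vprop}, any solution equals $-W[\psi,\phi_\kappa]\,\phi_\kappa\log x$ plus $\sqrt x$ times an even analytic function. For integer $n$ it follows that
\be
\label{mono}
\psi(e^{\ii\pi n}x)=\ii^n\,(1-\ii\pi n\,\mathcal N)\psi(x)\,,\qquad
\mathcal N\psi\equiv W[\psi,\phi_\kappa]\,\phi_\kappa\,,\qquad\mathcal N^2=0\,,
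\ee
and likewise at level $\kappa+h$. After $n$ full turns around $x=0$, the ladder becomes
\be
\mathcal D-2\pi\ii n\,(\mathcal N\mathcal D-\mathcal D\mathcal N)+4\pi^2n^2\,\mathcal N\mathcal D\mathcal N\,.
\ee
This has coefficients polynomial in $\kappa$ for every $n$, so each of the three terms does too.

Observe now that an operator $g(\kappa)W[\phi_\kappa,\cdot\,]\,\phi_{\kappa+h}$ with polynomial coefficients must vanish. Otherwise the ratio of $\phi_\kappa\phi_{\kappa+h}$ at two generic points $x_2>x_1$ would be rational in $\kappa$, whereas by Eq.~\eqref{asym} it grows as $e^{2\kappa(x_2-x_1)}$. The operator $\mathcal N\mathcal D\mathcal N$ is of this form, so it vanishes and $\mathcal D\phi_\kappa=\gamma\,\phi_{\kappa+h}$. In particular, a ladder automatically preserves regularity at the horizon. It follows that $\mathcal N\mathcal D-\mathcal D\mathcal N$ annihilates $\phi_\kappa$ and takes values along $\phi_{\kappa+h}$, so it is of the same form and vanishes as well. Acting with it on $\chi_{\pm\kappa}$ gives $\gamma_+=\gamma_-=\gamma$, and $\gamma\neq0$ for generic $\kappa$ since $\mathcal D\neq0$. Applying $\mathcal D$ to Eq.~\eqref{jump} then yields $\Theta(\kappa+h)=\Theta(\kappa)$. This proves Eq.~\eqref{criterion}.

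A periodic $\Theta$ tends to different limits at $\pm\ii\infty$, so it must have poles. These lie in $(p/2)\mathbb Z$, and hence $N=2h/p$ is an integer. Then $\Xi$ is even, entire, and obeys $\Xi(\kappa+h)=(-1)^N\Xi(\kappa)$. Together with (P2), this gives
\be
\label{trig}
\Xi(\kappa)=2^{N-1}\,U\!\left(\cos\frac{\pi\kappa}h\right),
\ee
where $U$ is a real monic polynomial of degree $N$ and parity $(-1)^N$.

\subsection{Application to analog black holes}
\label{sec:CKV}
\noindent
For the ABH, Eq.~\eqref{Xip} shows that $\Theta$ has period four, which recovers the ladder of Ref.~\cite{DKKT1}. Since Eq.~\eqref{schr} is even in $\kappa$, evaluating any ladder at $-\kappa$ gives a map $\ell\to h-1-\ell$. The ``small ladder'' $\ell\to3-\ell$ of the ABH~\cite{DKKT2} is thus a feature of every ladder.

We can also determine the reach of the closed CKV construction of Ref.~\cite{DKKT2}. Its ansatz takes $a$ to be independent of $\ell$, with $b$ arbitrary. Eliminating $b$ from Eq.~\eqref{ladder} gives
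\be
\frac{(2\kappa+h)^2}2\,(a''-h^2a)-\frac12(a''-h^2a)''+\left[\frac{(a^2V)'}a\right]'=0\,.
\ee
If this holds for two multipoles, then $a''=h^2a$ and $a^2V=c_1+c_2a'$. The double pole of $V$ requires $a(0)=0$, so $a\propto\sinh hx$. This is the P\"oschl-Teller factorization known from Infeld and Hull~\cite{Infeld}, and it is a ladder in our sense.

The potential is now a series in $e^{-hx}$. Since $\sqrt\sigma\propto f_{-1/2}$, the background is of class $h$ after a shift of~$r$. Equation~\eqref{trig} with $N=2$ and $\Xi(1/2)=0$ then gives $\Xi=\Xi_h$. By Sec.~\ref{sec:unique}, {\it the ansatz produces a ladder of step $h$ only on backgrounds equivalent to~$\Delta_h$.} We will see in Sec.~\ref{sec:new} that many other backgrounds have ladders.

\section{Ladder symmetry from vanishing Love numbers}
\label{sec:density}
\noindent
In this Section we turn to necessity. Let $Z$ be the set of values $\kappa=\ell+1/2$, with $\ell=0,1,2,\dots$, at which $k_\ell=0$. For a set $S$ of complex numbers, counted with multiplicity, define
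\be
\Lambda_S(L)=\sum_{\mu\in S,\ 1\leq|\mu|\leq L}\frac1{|\mu|}\,,\qquad\text{and let}\qquad
d=\limsup_{L\to\infty}\frac{\Lambda_Z(L)}{\log L}\,.
\ee
The density $d$ equals the limiting fraction of multipoles with zero TLN whenever that limit exists. We assume nothing about how these multipoles are arranged. Our main result is the following.
\begin{quote}
\it
(a) If $d=1$, then $\Delta$ is a quadratic polynomial, so the background is equivalent to Schwarzschild.

(b) Every background of class $p\geq2$ has $d\leq2/p$. If $d=2/p$, it has a ladder.
\end{quote}
The family~\eqref{Deltap} attains the bound for each $p\geq2$.

\subsection{The density bound}
\noindent
We use the following consequence of Carleman's formula~\cite{Boas}. Let $g\not\equiv0$ be entire of exponential type, with $|g(\ii q)|\leq Ce^{\pi\tau|q|}$ for real~$q$. Then $g$ has $O(L)$ zeros $\mu$ with $|\mu|\leq L$, and
\be
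\label{carleman}
\sum_{\Re\mu>0,\ 1\leq|\mu|\leq L}\Re\frac1\mu\leq\tau\log L+O(1)\,.
\ee

To prove (a), regard the background as of class~1 and take $g=(\Theta-\cot\pi\kappa)\sin2\pi\kappa=\Xi-\Xi_1$. This function has double zeros on $Z$, and by (P2) we may take $\tau<2$. If $d=1$, Eq.~\eqref{carleman} fails, so $g\equiv0$. The claim follows from Sec.~\ref{sec:unique}.

For (b), we apply Eq.~\eqref{carleman} to $\Xi$ itself, with $\tau=2/p$. Let $M$ consist of the zeros of $\Xi$ that remain after one copy of each point of $\pm Z$ is removed. It is symmetric under $\mu\to-\mu$, and all but finitely many of its points lie outside the cone of (P2). Hence, for some $\epsilon_1>0$,
\be
\label{count}
\Lambda_Z(L)+\epsilon_1\Lambda_M(L)\leq\frac2p\log L+O(1)\,.
\ee
This proves $d\leq2/p$. It also shows that $M$ is sparse when the bound is reached.

\subsection{Saturating the bound}
\noindent
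We next show that $Z$ repeats itself except near the points of~$M$. The tool is a theorem of Szeg\H o and Helson, in the uniform version of Borichev, Sodin and Weiss (Sec.~3 of Ref.~\cite{BSW}). It states that if a sequence $s:\mathbb Z\to\{0,1\}$ has a Fourier series $\hat s(\omega)=\sum_ms_me^{-\ii m\omega}$ that vanishes on an open interval, as a distribution, then $s$ is periodic, with a period bounded in terms of the interval alone. We apply it to limits of translates of $Z$, a device familiar from the theory of natural boundaries~\cite{Breuer}.

Take the interval to be $(0,c/10)$, with $c$ as in (P2). Let $h$ be a common multiple of $p$ and of all the periods allowed for this interval. Define the set of defects
\be
Y=\{\kappa\in Z:\ \kappa+h\notin Z\}\,,
\ee
and let $M_T$ be the part of $M$ with $|\mu|\leq8T$. We claim that, for all large $T$,
\be
\label{defects}
\#\big(Y\cap[T,2T]\big)\leq C\,\#M_T\,.
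\ee

{\it Removing the extra zeros.} By Hadamard's factorization, for $|\kappa|\leq5T$,
\be
\label{hadamard}
-\partial_\kappa^2\log\Xi=\beta+\beta_T+O(1/T)\,,\qquad
\beta=\sum_{\mu\in\pm Z}\frac1{(\kappa-\mu)^2}\,,\qquad
\beta_T=\sum_{\mu\in M_T}\frac1{(\kappa-\mu)^2}\,.
\ee
The function $\beta$ is bounded for $\Im\kappa\geq1$. We cancel the poles of $\beta_T$ with
\be
\Pi_T(\kappa)=\prod_{\mu\in M_T}\left(\frac{\kappa-\mu}{\kappa-\hat\mu}\right)^2,\qquad
\hat\mu=\Re\mu-\ii\,(1+|\Im\mu|)\,.
\ee
Let $t_\mu$ be the modulus of the factor labeled by~$\mu$. For $\Im\kappa\geq0$ we have $|\kappa-\hat\mu|^2-|\kappa-\mu|^2\geq1$, so that $1-t_\mu\geq|\kappa-\hat\mu|^{-2}$. Therefore $|\Pi_T|\leq1$, and
\be
\label{Pi1}
|\Pi_T\beta_T|\leq\sum_\mu(1-t_\mu)\prod_{\nu\neq\mu}t_\nu\leq1-|\Pi_T|\,.
\ee
The last step follows by expanding $\prod_\mu[t_\mu+(1-t_\mu)]=1$. At $\kappa=n+\ii$ with $n$ real, we also have $1-t_\mu\leq6y_\mu/[(n-\Re\mu)^2+y_\mu^2]$, where $y_\mu=2+|\Im\mu|$. The sum of this over half-integers $n$ is at most $6\pi+3<22$. Hence
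\be
\label{Pi2}
\sum_{n\in\mathbb Z+1/2}\big(1-|\Pi_T(n+\ii)|\big)\leq22\,\#M_T\,.
\ee

{\it Propagating the decay.} Write $\kappa=\xi+\ii(1+\eta)$ and consider $g_T=-\Pi_T\,\partial_\kappa^2\log\Xi$ on the square $0\leq\xi,\eta\leq3T$. By Eqs.~\eqref{hadamard} and~\eqref{Pi1}, it is holomorphic and bounded there, uniformly in~$T$. On the edge $\xi=0$, properties (P2) and (P3) and Cauchy's estimates give $|g_T|\leq Ce^{-c\eta}$. It follows that
\be
\label{harm}
\log|g_T|\leq\log C-\frac{3cT}\pi\,\sin\frac{\pi\eta}{3T}\;\frac{\sinh(\pi-\pi\xi/3T)}{\sinh\pi}
\ee
on the boundary of the square. The left side is subharmonic and the right side is harmonic, so the inequality holds inside as well.

{\it Passing to a limit.} Suppose that Eq.~\eqref{defects} is false. Then there are $T_j\to\infty$ with $\#(Y\cap[T_j,2T_j])>j\,\#M_{T_j}$. By Eq.~\eqref{Pi2}, we can pick $n_j\in Y\cap[T_j,2T_j]$ with $|\Pi_{T_j}(n_j+\ii)|\to1$. Montel's theorem and the maximum principle then give $|\Pi_{T_j}(n_j+\kappa)|\to1$ for all $\Im\kappa>0$. Along a subsequence, the indicator function of $Z$ at $n_j+m$ converges for each integer $m$, to a value $s_m\in\{0,1\}$. By construction $s_0=1$ and $s_h=0$.

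We now evaluate Eq.~\eqref{harm} at $n_j+\kappa$ and let $j\to\infty$. The term $\beta_T$ drops out by Eq.~\eqref{Pi1}. Since $\sinh(\pi/3)/\sinh\pi>1/10$, we find
\be
\label{gap}
\bigg|\sum_{m\in\mathbb Z}\frac{s_m}{(\kappa-m)^2}\bigg|\leq Ce^{-c\Im\kappa/10}\qquad(\Im\kappa\geq1)\,.
\ee
By the Paley-Wiener theorem, a holomorphic function obeying this bound contains only frequencies $\omega\geq c/10$. On the other hand, $(\kappa-m)^{-2}=-\int_0^\infty\omega\,e^{\ii\omega(\kappa-m)}\dd\omega$, so its amplitude at frequency $\omega>0$ is $-\omega\hat s(\omega)$. Thus $\hat s$ vanishes on $(0,c/10)$, and $s$ has period~$h$. This contradicts $s_0\neq s_h$ and proves Eq.~\eqref{defects}.

{\it Exact periodicity.} Dividing Eq.~\eqref{defects} by $T$ and summing over $T=2^j\leq L$ gives
\be
\label{YM}
\Lambda_Y(L)\leq C\Lambda_M(8L)+O(1)=C\Lambda_M(L)+O(1)\,.
\ee
Assume now that $d=2/p$, and let $L\to\infty$ along a sequence that attains the upper limit. Then $\Lambda_M=o(\log L)$ by Eq.~\eqref{count}, and $\Lambda_Y=o(\log L)$ by Eq.~\eqref{YM}. The function $g=\Xi(\kappa+h)-\Xi(\kappa)$ vanishes on $Z\setminus Y$, which therefore still has density~$2/p$. Since $h$ is a multiple of $p$, the leading terms in (P2) cancel in $g$, and we may take $\tau<2/p$. Equation~\eqref{carleman} forces $g\equiv0$. Hence $\Theta$ has period $h$, and a ladder exists by Eq.~\eqref{criterion}. This completes the proof of~(b).

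\subsection{Application to gravitational and analog black holes}
\noindent
Statement (a) makes the necessity result of Ref.~\cite{SRS} non-perturbative, and weakens its hypothesis from all multipoles to a set of density one. Any non-quadratic $\Delta$, however far from Schwarzschild, has nonzero TLNs on a set of positive lower logarithmic density. The same holds for the separable rotating metrics studied in Refs.~\cite{SGS,SRS} whenever their $\Delta$ is of class~1, because the axisymmetric static modes obey Eq.~\eqref{radial}.

Statement (b) shows that the canonical ABH is extremal in its class: when $\Delta/r^2$ expands in $r^{-4}$, no more than half of the TLNs can vanish. Its zeros also characterize it. Suppose that a class~4 background has $k_\ell=0$ for $\ell\equiv0,3\pmod4$, apart from a set of density zero. Then $\Xi-\Xi_4$ has zeros of density $1/2$ while $\tau<1/2$, so it vanishes. By Sec.~\ref{sec:unique}, the background is equivalent to the canonical ABH.

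\section{Black holes with prescribed tidal response}
\label{sec:new}
\noindent
In this Section we construct backgrounds from their response. The properties listed in Sec.~\ref{sec:response} are essentially the only constraints: {\it every function $\Xi$ that obeys (P1)--(P3) and $\Xi(0)>0$ comes from a background of class~$p$, whose Jost function has no zeros with $\Re\kappa\geq0$.} This is proved in Appendix~\ref{app:GL}, where $\Delta$ is obtained from a linear integral equation.

\subsection{New ladders}
\noindent
Take $p\geq2$ and $h=np$, with $n$ a positive integer. Choose $\kappa_1=1/2$ and arbitrary $\kappa_2,\dots,\kappa_n$ in $[1/2,h-1/2]$. The function
\be
\label{product}
\Xi=2^{n-1}\prod_{j=1}^n\left(\cos\frac{2\pi\kappa}h-\cos\frac{2\pi\kappa_j}h\right)
\ee
meets all the conditions, and the corresponding $\Theta$ has period~$h$. We thus obtain an $(n-1)$-parameter family of black holes with a ladder of step~$h$. Their Jost function is
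\be
F(\kappa)\propto\frac{(2n)^{-2\kappa/p}\,\Gamma(1+2\kappa/p)}{\prod_j\Gamma\big(\frac{\kappa+\kappa_j}h\big)\Gamma\big(1+\frac{\kappa-\kappa_j}h\big)}\,.
\ee
To see this, call the right side $\tilde F$. By Stirling's formula it can be normalized to obey Eq.~\eqref{asym}, and the reflection formula then gives $\tilde F(\kappa)\tilde F(-\kappa)=2\kappa\Theta/\pi$. The ratio $F(\kappa)/\tilde F(\kappa)=\tilde F(-\kappa)/F(-\kappa)$ is thus entire and tends to $1$, so it equals~$1$. With $r_*=(2n)^{2/p}r_0$, the TLNs are
\be
\label{newTLN}
k_\ell=r_*^{2\kappa}\,\frac{\Gamma(-2\kappa/p)}{\Gamma(2\kappa/p)}\prod_{j=1}^n
\frac{\Gamma\big(\frac{\kappa_j+\kappa}h\big)\,\Gamma\big(1-\frac{\kappa_j-\kappa}h\big)}
{\Gamma\big(\frac{\kappa_j-\kappa}h\big)\,\Gamma\big(1-\frac{\kappa_j+\kappa}h\big)}\,.
\ee
For $p=4$ and $n=1$ one has $r_*=r_+$, and $k_\ell/r_+^{2\kappa}$ reduces to the ABH result of Refs.~\cite{DKKT1,DKKT2}.

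This determines the possible patterns of zeros. {\it A set of multipoles is the set of vanishing TLNs of some ladder-symmetric background if and only if it consists of the non-negative members of a periodic subset of $\mathbb Z$ that contains $0$ and is invariant under $\ell\to-1-\ell$.} The condition is necessary because $\Theta$ is odd, periodic, and zero at $\kappa=1/2$. Conversely, given such a set with period $n$, use Eq.~\eqref{product} with $p=2$. Put $\kappa_j=j-1/2$ if $\ell=j-1$ belongs to the set, and $\kappa_j=j-1/4$ otherwise. The zeros of $\Xi$ are $\pm\kappa_j$ modulo $2n$, and the half-integers among them are exactly the required ones.

\subsection{Vanishing Love numbers without a ladder}
\noindent
Let $n\geq2$ and $\kappa_j=1/2+(j-1)p$, and replace the last factor of Eq.~\eqref{product} by
\be
\label{irrational}
\cos\frac{2\pi\kappa}h+\cos\frac{2\pi\alpha\kappa}h\,,\qquad0<\alpha<1\,,\quad\alpha\ \text{irrational}\,.
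\ee
Properties (P1)--(P3) still hold and $\Xi(0)>0$, so there is a class $p$ black hole with this response. The new factor is not periodic while the others are, so by Eq.~\eqref{criterion} there is no ladder of any step or order. The zeros of the new factor are irrational. The TLNs therefore vanish on exactly $2(n-1)$ residue classes modulo $np$, and
\be
d=\frac2p\left(1-\frac1n\right).
\ee
As $n$ is arbitrary, {\it the threshold $d=2/p$ for the necessity of a ladder cannot be lowered.} Taking $p=2$ shows that the threshold $d=1$ in statement (a) cannot be lowered either.

\subsection{Application to analog black holes}
\noindent
The canonical ABH belongs to several of these families:
\begin{itemize}
\item For $p=4$ and $n=2$, it is the member $\kappa_2=7/2$ of Eq.~\eqref{product}. The values $\kappa_2=3/2$ and $5/2$ give new backgrounds that also saturate the density bound. Their TLNs vanish for $\ell\equiv0,1,6,7$ and for $\ell\equiv0,2,5,7\pmod8$, respectively. By Sec.~\ref{sec:CKV}, their ladders lie outside the ansatz of Ref.~\cite{DKKT2}.
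\item For $p=n=2$, the value $\kappa_2=1$ gives the ABH and $\kappa_2=3/2$ gives Schwarzschild. The two are therefore members of a single one-parameter family with a ladder of step four.
\item For $p=n=2$ with the factor~\eqref{irrational}, the TLNs vanish at exactly the same multipoles as for the ABH, yet there is no ladder.
\end{itemize}

All of these equations occur for sound in a radial flow. With density $\varrho$, sound speed $c_s$ and Mach number $\mathcal M$, the acoustic metric~\cite{Visser} has $\sigma=\varrho\bar r\sqrt{1-\mathcal M^2}$ and $\dd x=\dd\bar r/(\bar r\sqrt{1-\mathcal M^2})$, where $\bar r$ is the laboratory radius. Choose $\mathcal M=\bar r^{-2}$, so that $\bar r^2=\cosh2x$. A given $\sigma(x)$ is then reproduced by $\varrho=\sigma\sqrt{\cosh2x}/\sinh2x$, which is positive and finite up to the horizon and at infinity. The continuity equation holds if $c_s\propto1/\varrho$, and Euler's equation fixes the external force that sustains the flow.

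\section{Conclusions}
\label{sec:concl}
\noindent
Ladder operators have mostly been found by solving an ansatz on a given background. We have shown that, for analytic black holes, their existence is equivalent to the periodicity in $\ell$ of one function built from the tidal response. This criterion covers operators of any order, and it includes the Schwarzschild and acoustic ladders as the simplest cases.

It also settles when vanishing TLNs require a ladder. In class $p\geq2$ the zeros have density at most $2/p$. At that density a ladder must exist, although no regularity in the arrangement of the zeros was assumed. Arbitrarily close to that density there are black holes with infinitely many vanishing TLNs and no ladder. Schwarzschild and the canonical ABH both lie exactly at the threshold, so in both cases the number of zeros alone implies the symmetry.

Our proofs concern a static scalar field, a non-degenerate horizon, and metrics that are analytic up to the horizon and at infinity. The results of Secs.~\ref{sec:ladder} and~\ref{sec:density} allow $\Xi$ to have zeros in $[0,1/2)$, but we have not counted the backgrounds that share such a response. It would be natural to extend the analysis to extremal horizons and to gravitational perturbations, and to ask whether the new ladders arise from conformal Killing tensors, as in Ref.~\cite{Cold}.

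\appendix
\section{Estimates at large complex multipole}
\label{app:est}
\noindent
In this Appendix we prove (P1), (P2) and Eqs.~\eqref{bounds} and~\eqref{asym}. The first two steps are standard arguments of scattering theory~\cite{Chadan}.

{\it The regular solution.} The function $V_1=V+1/(4x^2)$ is integrable on $(0,\infty)$, and
\be
\phi_\kappa(x)=\sqrt x\,I_0(\kappa x)+\int_0^x\!\sqrt{xy}\,\big[I_0(\kappa x)K_0(\kappa y)-K_0(\kappa x)I_0(\kappa y)\big]V_1(y)\phi_\kappa(y)\,\dd y\,.
\ee
For $\Re z\geq0$ the Bessel functions obey $|\sqrt z\,I_0(z)|\leq Ce^{\Re z}$ and $|\sqrt z\,K_0(z)|\leq Ce^{-\Re z}$. For $\Re\kappa\geq0$ and $|\kappa|\geq1$ the kernel is thus bounded by $C|\kappa|^{-1}e^{(x-y)\Re\kappa}$, and iteration gives
\be
|\phi_\kappa-\sqrt x\,I_0(\kappa x)|\leq C|\kappa|^{-3/2}e^{x\Re\kappa}\,.
\ee
Differentiating the integral equation at fixed $x>0$ costs one power of~$\kappa$. Since $\phi_\kappa$ is even in $\kappa$, this proves the statements about $\phi_\kappa$ in Eqs.~\eqref{bounds} and~\eqref{asym}. Integrating the derivative of $W[\sqrt{2\kappa x/\pi}\,K_0(\kappa x),\phi_\kappa]$ from $0$ to $\infty$ gives
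\be
F(\kappa)=\sqrt{\frac{2\kappa}\pi}\left[1+\int_0^\infty\!\sqrt x\,K_0(\kappa x)V_1\phi_\kappa\,\dd x\right].
\ee
The integral is $O(1/\kappa)$, which completes Eq.~\eqref{asym}.

{\it The solution at infinity.} Write $f_\kappa=e^{-\kappa x}\sum_{n\geq0}u_ne^{-npx}$ with $u_0=1$. Then
\be
np\,(np+2\kappa)\,u_n=\sum_{j=1}^nv_ju_{n-j}\,,\qquad|v_j|\leq C_0^j\,.
\ee
The $u_n$ have at most simple poles, at $\kappa=-p/2,-p,\dots$. Outside discs of radius $p/8$ around these points, induction gives $|u_n|\leq(5C_0)^n$ uniformly in~$\kappa$. So $f_\kappa$ is meromorphic with at most simple poles. Outside the discs, for $|\kappa|\geq1$ and large $x$, it obeys
\be
\label{fbound}
|f_\kappa|+|f'_\kappa/\kappa|\leq Ce^{-x\Re\kappa}\,.
\ee
Hence $|F|\leq Ce^{C|\kappa|}$ there. The sine in Eq.~\eqref{Theta} cancels the simple poles of $\Theta$, and the maximum principle extends the exponential bound on $\Xi$ into the discs. This proves (P1).

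Across a compact interval of length $l$ in $x>0$, Gronwall's inequality shows that $|\psi|+|\psi'/\kappa|$ grows by at most a factor $Ce^{l|\Re\kappa|}$. For $\Re\kappa\geq-h$, Eq.~\eqref{fbound} therefore holds at every fixed $x>0$.

{\it The horizon constraint.} By Eq.~\eqref{Vprop}, we can choose $\epsilon$ so small that $V$ is holomorphic, apart from its pole at $x=0$, both in $|x|\leq2\epsilon$ and in the region $\Re x\geq0$, $|\Im x|\leq\epsilon(1+\Re x)$. Let $|\Re\kappa|\leq\epsilon\Im\kappa$ and $|\kappa|\geq1$. Along the ray $x=s-\ii\epsilon(1+s)$, $s\geq0$, the potential is integrable and $\Re(\kappa x)$ is non-decreasing. The equation
\be
e^{\kappa x}f_\kappa(x)=1+\int_x^\infty\frac{1-e^{-2\kappa(y-x)}}{2\kappa}\,V(y)\,e^{\kappa y}f_\kappa(y)\,\dd y
\ee
then has a bounded kernel. It follows that $f_\kappa$ and $f'_\kappa/\kappa$ are $O(e^{-\epsilon\Im\kappa})$ at $x=-\ii\epsilon$. The conjugate ray gives the same bound for $f_{-\kappa}$ at $x=+\ii\epsilon$.

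Since $V$ is even, $\hat f(x)=f_{-\kappa}(e^{\ii\pi}x)$ is also a solution in the lower half of the disc. Evaluating the Wronskian at $x=-\ii\epsilon$ gives $W[f_\kappa,\hat f]=O(\kappa e^{-2\epsilon\Im\kappa})$. On the other hand, Eq.~\eqref{mono} gives the exact value
\be
W[f_\kappa,\hat f]=\ii\,\big[2\kappa-\ii\pi F(\kappa)F(-\kappa)\big]=2\ii\kappa\,(1-\ii\Theta)\,.
\ee
Therefore $\Theta=-\ii+O(e^{-2\epsilon\Im\kappa})$. As $\Theta$ is odd, this is (P2).

Finally, $F(\kappa)=2\kappa\Theta(\kappa)/[\pi F(-\kappa)]$ shows that $|F|\geq|\kappa|^{1/2}/C$ at large $|\kappa|$ also in the strip $-h\leq\Re\kappa\leq0$. With Eq.~\eqref{fbound}, this proves the bound on $\chi_\kappa$ in Eq.~\eqref{bounds}.

\section{Reconstruction of the background}
\label{app:GL}
\noindent
Let $\Xi$ obey (P1)--(P3) and $\Xi(0)>0$. We construct the potential by the Gelfand-Levitan method~\cite{GL,Freiling}, and control it at infinity with a Marchenko-type equation~\cite{Chadan}. The point to be checked is that the result is analytic at both ends.

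We start from Schwarzschild, for which $V^0=-1/(4\sinh^2x)$ and
\be
\phi^0_\kappa=\sqrt{\sinh x}\,P_{\kappa-\frac12}(\cosh x)\,,\quad
\chi^0_\kappa=\sqrt{\sinh x}\,Q_{\kappa-\frac12}(\cosh x)\,,\quad
F^0=\sqrt{\frac2\pi}\,\frac{\Gamma(\kappa+1)}{\Gamma(\kappa+\frac12)}\,.
\ee
Define
\be
w(q)=\frac{\sinh(2\pi q/p)}{\Xi(\ii q)}=-\frac{\ii}{\Theta(\ii q)}\,,\qquad w^0(q)=\tanh\pi q\,,\qquad\dd\nu=(w-w^0)\,q\,\dd q\,.
\ee
By (P2) and the positivity of $\Xi(\ii q)$, the odd function $w-w^0$ and the even function $\log(w/w^0)$ are holomorphic and exponentially decaying in a strip around the real axis.

{\it The potential.} Let $\Omega(x,y)=\int_0^\infty\phi^0_{\ii q}(x)\phi^0_{\ii q}(y)\,\dd\nu$, and consider
\be
\label{GLeq}
K(x,y)+\Omega(x,y)+\int_0^xK(x,z)\,\Omega(z,y)\,\dd z=0\,.
\ee
The Mehler-Fock transform $\tilde g(q)=\int g\,\phi^0_{\ii q}\,\dd y$ is an isometry into $L^2(w^0q\,\dd q)$. For nonzero $g\in L^2(0,x)$ we thus have $\langle g,(1+\Omega)g\rangle=\int_0^\infty|\tilde g|^2w\,q\,\dd q>0$. By the Fredholm alternative, Eq.~\eqref{GLeq} has a unique solution for every $x>0$.

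Laplace's integral gives $|P_{\ii q-1/2}(\cosh x)|\leq Ce^{q|\Im x|}$ locally near the real $x$ axis. So $\Omega/\sqrt{xy}$ is real analytic and even in each variable. After the rescaling $y=xs$, $z=xs'$, Eq.~\eqref{GLeq} is an invertible Fredholm equation on $[0,1]$ for $K/\sqrt{xy}$, whose data are analytic and even in $x$, including at $x=0$. Hence $K(x,x)/x$ is analytic and even. The potential
\be
V=V^0+2\frac{\dd}{\dd x}K(x,x)
\ee
is therefore analytic for $x>0$ and has the first property in Eq.~\eqref{Vprop}.

{\it The solutions.} Put $\phi_\kappa=\phi^0_\kappa+\int_0^xK(x,y)\phi^0_\kappa(y)\,\dd y$. It behaves as $\sqrt x$ at the horizon, and has the same bound and leading behavior as $\phi^0_\kappa$ at large~$\kappa$. Equation~\eqref{GLeq} says that $K(x,y)=-\int_0^\infty\phi_{\ii q}(x)\phi^0_{\ii q}(y)\,\dd\nu$. For any Schwarzschild solution $\psi^0$ at level $\kappa$, define
\be
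\mathcal T\psi^0=\psi^0-\int_0^\infty\phi_{\ii q}\,J_q\,\dd\nu\,,\qquad
J_q=\frac{W[\phi^0_{\ii q},\psi^0]}{q^2+\kappa^2}\,.
\ee
Since $J_q'=\phi^0_{\ii q}\psi^0$, we have $\mathcal T\phi^0_\kappa=\phi_\kappa$, and differentiating twice gives
\be
(\partial_x^2-V-\kappa^2)\,\mathcal T\psi^0=-\int_0^\infty E_qJ_q\,\dd\nu\,,\qquad
E_q=(\partial_x^2-V+q^2)\,\phi_{\ii q}\,.
\ee
Choosing $\psi^0=\phi^0_{\ii q'}$ shows that $E_{q'}=-\int_0^x\phi^0_{\ii q'}\,g\,\dd y$, where $g(y)=\int_0^\infty E_q\phi^0_{\ii q}(y)\,\dd\nu$. Then $(1+\Omega)g=0$ on $(0,x)$, so $g=0$ and $E_q=0$. Thus $\mathcal T$ produces solutions of Eq.~\eqref{schr}.

For $\Re\kappa>0$ we set
\be
\chi_\kappa=\mathcal T\chi^0_\kappa=\chi^0_\kappa-\frac12\int_{-\infty}^\infty\frac{(w-w^0)\,\phi_{\ii q}\,W[\phi^0_{\ii q},\chi^0_\kappa]}{q+\ii\kappa}\,\dd q\,.
\ee
Moving the contour slightly upward continues $\chi_\kappa$ across the imaginary axis. The integrals multiplying $\chi^0_\kappa$ and its derivative have odd numerators, so they are $O(\kappa^{-2})$. Hence $\chi_\kappa=\chi^0_\kappa[1+O(1/\kappa)]$ for $\Re\kappa\geq0$. On the imaginary axis, the Plemelj formula and the identity $\chi^0_{-\ii q}-\chi^0_{\ii q}=\ii\pi w^0\phi^0_{\ii q}$ give
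\be
\chi_{-\ii q}-\chi_{\ii q}=\ii\pi w^0\phi_{\ii q}+\ii\pi(w-w^0)\phi_{\ii q}=\frac{\pi}{\Theta(\ii q)}\,\phi_{\ii q}\,.
\ee
This is Eq.~\eqref{jump} with the prescribed $\Theta$, and it continues $\chi_\kappa$ to the whole plane.

{\it The behavior at infinity.} For $\Re\kappa>0$ define
\be
F(\kappa)=F^0(\kappa)\exp\left[\frac1{2\pi}\int_{-\infty}^\infty\frac{\log(w^0/w)}{\kappa-\ii q}\,\dd q\right].
\ee
The same contour shift shows that $F$ is holomorphic and nonzero for $\Re\kappa\geq0$, and that it obeys Eq.~\eqref{asym}. On the imaginary axis $|F|^2=|F^0|^2w^0/w$, which means that $F(\kappa)F(-\kappa)=2\kappa\Theta/\pi$. This relation continues $F$ to the left half-plane, with at most simple poles at $\kappa=-\lambda_j$, where $\lambda_j=jp/2$ and $j\geq1$. By (P1) and (P2), $|F(-\kappa)/F(\kappa)|\leq Ce^{C_1\Re\kappa}$ for $\Re\kappa\geq0$ at distance at least $p/8$ from the~$\lambda_j$.

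In terms of $m(\kappa)=e^{\kappa x}F(\kappa)\chi_\kappa(x)$, Eq.~\eqref{jump} reads
\be
m(-\kappa)=\frac{F(-\kappa)}{F(\kappa)}\,e^{-2\kappa x}\,m(\kappa)+\frac{2\kappa\,e^{-\kappa x}\phi_\kappa}{F(\kappa)}\,.
\ee
Fix $x>C_1/2$. Then $m$ is uniformly bounded on the circles $|\kappa|=\lambda_j+p/4$, and it tends to $1$ along almost every direction. Cauchy's formula and dominated convergence give
\be
\label{marchenko}
m(\kappa)=1+\sum_{j\geq1}\frac{\zeta_j\,e^{-jpx}}{\kappa+\lambda_j}\,m(\lambda_j)\,,\qquad
\zeta_j=\frac{{\rm Res}_{-\lambda_j}F}{F(\lambda_j)}\,,\qquad|\zeta_j|\leq Ce^{C_1\lambda_j}\,.
\ee
Setting $\kappa=\lambda_i$ gives a linear system for the bounded sequence $m(\lambda_j)$. For small $|e^{-px}|$ it is a contraction that depends analytically on~$e^{-px}$. Thus $m$ is a convergent series in $e^{-px}$ with leading term~$1$. Substituting $f_\kappa=e^{-\kappa x}m$ into Eq.~\eqref{schr} proves the second property in Eq.~\eqref{Vprop}. Equation~\eqref{jump} is now the first relation of Eq.~\eqref{jost}, so $F$ is the Jost function of~$V$.

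{\it The metric.} As $F$ has no positive zeros, $V$ has no bound states, and $\phi_{1/2}>0$ by Sturm's oscillation theorem. The condition $\Theta(1/2)=0$ gives $F(-1/2)=0$, and in particular $\zeta_1=0$ if $p=1$. Hence $\phi_{1/2}\propto f_{-1/2}=e^{x/2}[1+O(e^{-2x})]$. We define
\be
\sigma=\phi_{1/2}^2\,,\qquad r=\int\sigma\,\dd x\,,\qquad\Delta=\sigma^2\,.
\ee
The expansion of $\sigma$ at infinity has no constant term. With a suitable integration constant, $r$ is then $e^x$ times a series in $e^{-px}$, so $\Delta/r^2$ is a convergent series in $r^{-p}$ with leading term~$1$. At the horizon, $r-r_+$ and $\Delta$ are analytic in $x^2$ with simple zeros, so $\Delta$ is analytic in $r$ with a simple zero. The background is therefore of class~$p$, and it has the prescribed response.

\begin{thebibliography}{99}
\bibitem{Binnington} T.~Binnington and E.~Poisson, Phys. Rev. D {\bf 80}, 084018 (2009).
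\bibitem{Damour} T.~Damour and A.~Nagar, Phys. Rev. D {\bf 80}, 084035 (2009).
\bibitem{Review} M.~J.~Rodr\'iguez, L.~Santoni and A.~R.~Solomon, arXiv:2604.08653.
\bibitem{Kol} B.~Kol and M.~Smolkin, JHEP {\bf 02}, 010 (2012).
\bibitem{HuiStatic} L.~Hui, A.~Joyce, R.~Penco, L.~Santoni and A.~R.~Solomon, JCAP {\bf 04}, 052 (2021).
\bibitem{Charalambous} P.~Charalambous, S.~Dubovsky and M.~M.~Ivanov, Phys. Rev. Lett. {\bf 127}, 101101 (2021).
\bibitem{BenAchour} J.~Ben Achour, E.~R.~Livine, S.~Mukohyama and J.-P.~Uzan, JHEP {\bf 07}, 112 (2022).
\bibitem{HuiLadder} L.~Hui, A.~Joyce, R.~Penco, L.~Santoni and A.~R.~Solomon, JCAP {\bf 01}, 032 (2022).
\bibitem{Berens} R.~Berens, L.~Hui and Z.~Sun, JCAP {\bf 06}, 056 (2023).
\bibitem{Katagiri} T.~Katagiri, M.~Kimura, H.~Nakano and K.~Omukai, Phys. Rev. D {\bf 107}, 124030 (2023).
\bibitem{Cold} B.~Cold, arXiv:2612.44053.
\bibitem{Bucciotti} B.~Bucciotti and M.~Parikh, arXiv:2612.49200.
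\bibitem{Unruh} W.~G.~Unruh, Phys. Rev. Lett. {\bf 46}, 1351 (1981).
\bibitem{Visser} M.~Visser, Class. Quant. Grav. {\bf 15}, 1767 (1998).
\bibitem{DKKT1} V.~De Luca, B.~Khek, J.~Khoury and M.~Trodden, Phys. Rev. D {\bf 111}, 044069 (2025).
\bibitem{Meert} P.~Meert and H.~Nastase, arXiv:2608.14463.
\bibitem{DKKT2} V.~De Luca, B.~Khek, J.~Khoury and M.~Trodden, arXiv:2512.06082.
\bibitem{SGS} C.~Sharma, R.~Ghosh and S.~Sarkar, Phys. Rev. D {\bf 109}, L041505 (2024).
\bibitem{Ghosh} R.~Ghosh, R.~P.~Bhatt, S.~Chakraborty and S.~Bose, arXiv:2604.06249.
\bibitem{SRS} C.~Sharma, S.~Roy and S.~Sarkar, arXiv:2511.09670.
\bibitem{Daude} T.~Daud\'e and F.~Nicoleau, arXiv:1502.02276.
\bibitem{Borthwick} J.~Borthwick, N.~Boussa\"id and T.~Daud\'e, arXiv:2203.13850.
\bibitem{LeTiec} A.~Le Tiec and M.~Casals, Phys. Rev. Lett. {\bf 126}, 131102 (2021).
\bibitem{Bennewitz} C.~Bennewitz, Commun. Math. Phys. {\bf 218}, 131 (2001).
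\bibitem{Jimbo} M.~Jimbo and T.~Miwa, Physica D {\bf 2}, 407 (1981).
\bibitem{Infeld} L.~Infeld and T.~E.~Hull, Rev. Mod. Phys. {\bf 23}, 21 (1951).
\bibitem{Boas} R.~P.~Boas, {\it Entire Functions} (Academic Press, New York, 1954), Chaps.~1 and~2.
\bibitem{BSW} A.~Borichev, M.~Sodin and B.~Weiss, arXiv:1701.03407.
\bibitem{Breuer} J.~Breuer and B.~Simon, Adv. Math. {\bf 226}, 4902 (2011).
\bibitem{Chadan} K.~Chadan and P.~C.~Sabatier, {\it Inverse Problems in Quantum Scattering Theory}, 2nd ed. (Springer, New York, 1989).
\bibitem{GL} I.~M.~Gelfand and B.~M.~Levitan, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 15}, 309 (1951).
\bibitem{Freiling} G.~Freiling and V.~Yurko, {\it Inverse Sturm-Liouville Problems and Their Applications} (Nova Science, New York, 2001).
\end{thebibliography}

\end{document}
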